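\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\pp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\nn{{\mathfrak n}}
\def\BB{{\mathcal B}}
\def\sat{{\rm sat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{The Error Term for Epsilon Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the lengths which define the epsilon multiplicity of a module, and the question of how closely they follow a polynomial.

Section \ref{SecEps} contains the definitions, the history of the problem and the main theorem. Let $R$ be a Noetherian local ring of dimension $d>0$, and let $E$ be a submodule of rank $e>0$ of a finitely generated free module $F$. Cutkosky proved in Theorem 3.6 \cite{C3} that the limsup defining the epsilon multiplicity $\epsilon(F/E)$ is a limit if $R$ is analytically unramified. He has recently removed the hypothesis on $R$ in the case that $E$ is an ideal \cite{C4}. Neither proof gives a rate of convergence. Our main result, Theorem \ref{Main}, shows that over every Noetherian local ring
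\begin{equation}\label{eqIntro}
\ell_R(H^0_{m_R}(F^n/E^n))=\frac{\epsilon(F/E)}{(d+e-1)!}\,n^{d+e-1}+O(n^{d+e-2})
\end{equation}
whenever $\epsilon(F/E)$ is finite. As far as we know, the existence of the limit for modules over an arbitrary local ring is new, and the error term is new even for ideals in a regular local ring.

Section \ref{SecApp} gives applications. We obtain the same kind of estimate for saturated powers of ideals, generalized symbolic powers, divisorial filtrations and local volumes.

In Section \ref{SecEx} we disprove two natural strengthenings of (\ref{eqIntro}). A second coefficient need not exist, even for an ideal in a three dimensional regular local ring (Theorem \ref{NoSecond}). If the symmetric algebra of $F$ is replaced by an arbitrary standard graded algebra, then even the first coefficient need not exist (Theorem \ref{NoFirst}). Both examples occur in every positive characteristic.

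The two long proofs are in Sections \ref{SecDiv} and \ref{SecMain}. The key point is that the relevant value semigroup contains a translate of the set of \emph{all} lattice points of its cone. We deduce this, in every characteristic, from the weak functoriality of big Cohen-Macaulay algebras.

\section{Epsilon multiplicity}\label{SecEps}

\subsection{Powers of modules and their saturations}
Local rings are assumed to be Noetherian. We write $m_R$ for the maximal ideal of a local ring $R$ and $\ell_R$ for length. All $O$-estimates are for $n\to\infty$, with the other data fixed.

Let $R$ be a local ring of dimension $d>0$ and let $E$ be a submodule of a free $R$-module $F$ of finite rank. The symmetric algebra $B=R[F]=\bigoplus_{n\ge 0}F^n$ is a polynomial ring over $R$. Let $A=R[E]=\bigoplus_{n\ge0}E^n$ be the subalgebra generated by $E\subset F^1$. Then $A^{\sat}=A:_Bm_R^\infty$ is a graded subring of $B$, and
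$$
(A^{\sat}/A)_n=H^0_{m_R}(F^n/E^n).
$$
For a prime $\pp$ of $R$, let $E(\pp)$ be the image of $E$ in $F(\pp)=F/\pp F$, and let $\pp^*=\pp B\cap A$. Thus $A/\pp^*=(R/\pp)[E(\pp)]$. Every minimal prime of $A$ is contracted from a minimal prime of $B$, and $\pp^*\cap R=\pp$. So the minimal primes of $A$ are the $\pp^*$ with $\pp$ minimal in $R$.

Let $e$ be the largest rank of $E(\pp)$ for a minimal prime $\pp$. This is the rank of $E$ when $E$ has a rank. By the dimension inequality, $\dim A\le d+e$. Following Ulrich and Validashti \cite{UV}, put
$$
\epsilon(F/E)=\limsup_{n\to\infty}\frac{\ell_R(H^0_{m_R}(F^n/E^n))}{n^{d+e-1}/(d+e-1)!},
\qquad
\epsilon(I)=\limsup_{n\to\infty}\frac{\ell_R(H^0_{m_R}(R/I^n))}{n^d/d!},
$$
where $I$ is an ideal of $R$.

\subsection{Limits and rates of convergence}
If $I$ is $m_R$-primary, then the lengths defining $\epsilon(I)$ are eventually given by the Hilbert-Samuel polynomial. In general there is no such polynomial, since $\epsilon(I)$ can be irrational \cite{CHST}. One can still ask for the estimate that a polynomial would give.

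\begin{Question}\label{Q1}
Are these limsups always limits, and are they approached at the rate $O(1/n)$?
\end{Question}

The first results on the existence of the limit were for rings essentially of finite type over a field of characteristic zero; see Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST} and Cutkosky \cite{C1}. Herzog, Puthenpurakal and Verma \cite{HPV} treated ideals whose saturated Rees algebra is finitely generated. For analytically unramified $R$, Cutkosky proved that the limit exists for ideals in \cite{C2} and for modules in \cite{C3}. For ideals, Landsittel \cite{La} weakened the hypothesis to the condition that the nilradical of $\hat R$ has dimension less than $d$. Cutkosky \cite{C4} then removed it, and also proved an associativity formula for $\epsilon(I)$.

The proofs in \cite{C2}, \cite{C3}, \cite{La} and \cite{C4} rest on the semigroup method of Okounkov \cite{Ok}, Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and Kaveh and Khovanskii \cite{KK}. That method cannot by itself answer the second half of Question \ref{Q1}. It applies to every filtration of a regular local ring by $m_R$-primary ideals, and for these the error can be of order $n^{d-1}\log n$ (Theorem 4.6 \cite{C3}).

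The following theorem answers both halves of the question.

\begin{Theorem}\label{Main}
Suppose that $R$ is a Noetherian local ring of positive dimension, $E$ is a submodule of a free $R$-module $F$ of finite rank, and $N$ is a positive integer with $\dim R[E]\le N+1$. Then there is a real number $\epsilon_N(E,F)\ge 0$ such that
\begin{equation}\label{eqMain}
\ell_R(H^0_{m_R}(F^n/E^n))=\ell_R\left(\frac{H^0_{m_R}(F^n)}{H^0_{m_R}(E^n)}\right)+\frac{\epsilon_N(E,F)}{N!}\,n^N+O(n^{N-1}).
\end{equation}
Further, summing over the minimal primes $\pp$ of $R$,
\begin{equation}\label{eqAssoc}
\epsilon_N(E,F)=\sum_{\pp}\ell(R[E]_{\pp^*})\,\epsilon_N(E(\pp),F(\pp)).
\end{equation}
\end{Theorem}

The first term on the right of (\ref{eqMain}) vanishes if $R$ has positive depth. In general it is a polynomial for $n\gg0$, because $H^0_{m_R}(B)$ and $H^0_{m_R}(A)$ are finitely generated over $B$ and $A$ respectively and are killed by a power of $m_R$. So for $e>0$, taking $N=d+e-1$ gives (\ref{eqIntro}) when $\epsilon(F/E)<\infty$. When $\epsilon(F/E)=\infty$, the normalized lengths tend to infinity.

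The exponent in the error term cannot be lowered, as the maximal ideal of a regular local ring of dimension at least two shows. We prove Theorem \ref{Main} in Section \ref{SecMain}.

\subsection{Graded algebras defined by divisors}\label{SubDiv}
The main step in the proof is a theorem on normal rings. Let $C=\bigoplus_{n\ge0}C_n$ be a normal graded domain which is finitely generated over an excellent local ring $C_0$. A \emph{homogeneous fraction} is a quotient of two homogeneous elements of $C$. For a height one prime $Q$, let $v_Q$ be the normalized valuation of $C_Q$. By a \emph{divisor} we mean a finite sum $D=\sum a_QQ$ of homogeneous height one primes with real coefficients $a_Q\ge0$.

For $n\ge0$, let $C(D)_n$ be the module of homogeneous fractions $u$ of degree $n$ with $v_Q(u)\ge -na_Q$ for all homogeneous height one primes $Q$. Then $C(D)=\bigoplus_{n\ge0}C(D)_n$ is a graded ring containing $C(0)=C$. It need not be Noetherian.

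\begin{Theorem}\label{Div}
Suppose that $C_1\ne0$ and $\dim C=N+1\ge2$. Let $D'\le D$ be divisors which differ only at primes containing $m_{C_0}$. Then there is a real number $\delta$ such that
$$
\ell_{C_0}(C(D)_n/C(D')_n)=\delta n^N+O(n^{N-1}).
$$
\end{Theorem}

We prove Theorem \ref{Div} in Section \ref{SecDiv}.

\section{Applications}\label{SecApp}

We begin with ideals. The following corollary sharpens Theorem 1.1 \cite{C4}.

\begin{Corollary}\label{CorIdeal}
Suppose that $I$ is an ideal in a Noetherian local ring $R$ of dimension $d>0$. Then
$$
\ell_R(H^0_{m_R}(R/I^n))=\frac{\epsilon(I)}{d!}\,n^d+O(n^{d-1}).
$$
\end{Corollary}

\begin{proof}
Take $F=R$, $E=I$ and $N=d$ in Theorem \ref{Main}. The first term on the right of (\ref{eqMain}) is at most $\ell_R(H^0_{m_R}(R))$.
\end{proof}

Next we consider the generalized symbolic powers $I_n(J)=I^n:J^\infty$ of an ideal $I$ with respect to an ideal $J$. The associated primes of $I_n(J)/I^n$ are those of $R/I^n$ which contain $J$. By Brodmann's theorem \cite{Br}, they do not depend on $n$ for $n\gg0$.

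\begin{Corollary}
Suppose that $R$ is a Noetherian local ring of dimension $d$, and that $I_n(J)/I^n$ has dimension $s$ for $n\gg0$, where $0\le s<d$. Then for some real number $\delta$, its multiplicity satisfies
$$
e_{m_R}(I_n(J)/I^n)=\delta n^{d-s}+O(n^{d-s-1}).
$$
\end{Corollary}

\begin{proof}
For $n\gg0$ the multiplicity is $\sum\ell((I_n(J)/I^n)_\pp)\,e_{m_R}(R/\pp)$, where $\pp$ runs over a fixed finite set of primes containing $J$ with $\dim R/\pp=s$. Each $(I_n(J)/I^n)_\pp$ has finite length, so it equals $H^0_{\pp R_\pp}(R_\pp/I^nR_\pp)$. We have $\dim R_\pp\le d-s$. If $\dim R_\pp=0$ the length is bounded, and otherwise Corollary \ref{CorIdeal} applies.
\end{proof}

The existence of the leading coefficient was proven in \cite{HPV} under a finite generation hypothesis, and by Cutkosky for analytically unramified rings (see Theorem 3.4 \cite{C3}).

Our last application is to ideals defined by valuations. A \emph{divisorial valuation} over a local domain $R$ is a normalized discrete valuation of its quotient field whose valuation ring contains $R$ and is essentially of finite type over $R$.

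\begin{Corollary}\label{CorVal}
Suppose that $R$ is an excellent normal local ring of dimension $d>0$, $v_1,\ldots,v_r$ are distinct divisorial valuations over $R$, and $a_1,\ldots,a_r$ are nonnegative real numbers. Let $I_n=\{f\in R\mid v_i(f)\ge na_i\mbox{ for all }i\}$. Then for some real number $\delta$,
$$
\ell_R(H^0_{m_R}(R/I_n))=\delta n^d+O(n^{d-1}).
$$
In particular, $\ell_R(R/I_n)=\delta n^d+O(n^{d-1})$ if all of the $v_i$ dominate $R$.
\end{Corollary}

\begin{proof}
The valuation ring of $v_i$ is a local ring on the blow up of a nonzero ideal $J_i$. Let $J=bJ_1\cdots J_r$ with $0\ne b\in I_1$, and let $C$ be the normalization of $R[Jt]$. Each $v_i$ is then the valuation of a prime divisor on ${\rm Proj}(C)$. The homogeneous height one primes of $C$ are $C_+$ and the primes $Q_v$ attached to the prime divisors $v$ of ${\rm Proj}(C)$, and $v_{Q_v}(ut^n)=v(u)-nv(J)$. Put
$$
D'=\sum_v v(J)Q_v-\sum_{i=1}^ra_iQ_{v_i}.
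$$
Its coefficients are nonnegative since $J\subset I_1$, and $C(D')_n=I_nt^n$ since $R$ is normal. Define $D$ in the same way, omitting from the second sum those $v_i$ which dominate $R$. Then $C(D)_n=(I_n:m_R^\infty)t^n$, and Theorem \ref{Div} applies with $N=d$.
\end{proof}

Let $R$ be as in Corollary \ref{CorVal} with $d\ge2$, and let $G$ be a Weil divisor on a normal scheme $X$ which is proper and birational over $R$. The proof of Corollary 3.9 \cite{C3} identifies $H^1_{m_R}(\Gamma(X,\mathcal O_X(nG)))$ with $H^0_{m_R}(R/I_n)$ for a family $\{I_n\}$ of the above form. So the limit defining Fulger's local volume \cite{Fu} of $G$ is also approached at the rate $O(1/n)$.

\section{Second coefficients and pairs of graded algebras}\label{SecEx}

The Hilbert-Kunz function of an excellent normal local ring with perfect residue field has a second coefficient \cite{HMM}, and one might expect the same in Corollary \ref{CorIdeal}. In this section we show that this fails. The examples exploit the irregular behavior in characteristic $p$ of the syzygies of $x^j,y^j,(x+y)^j$, which is familiar from the work of Han and Monsky \cite{HM}.

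Let $k$ be a field of characteristic $p>0$ with an element $c\ne0,1$. Let $V=k[z]_{(z)}$ and $K=k(z)$. Put $c_1=0$, $c_2=1$, $c_3=c$, $l_i=x-c_iy$ and $\lambda=l_1l_2l_3$. In the standard graded ring $K[x,y]$, consider
$$
W=V[x,y],\qquad W_i=V[l_i/z,\,y],\qquad W'=W_1\cap W_2\cap W_3,
$$
and let $Z=\{(u_1,u_2)\in W_1\oplus W_2\mid u_1+u_2\in W_3\}$.

\begin{Lemma}\label{Osc}
We have $\ell_V(W'_n/W_n)=n^2/6+O(n)$. The function $\sigma(n)=\ell_V(Z_n/W_n^{\oplus2})$ is $O(n^2)$, but $\sigma(n)/n^2$ does not converge.
\end{Lemma}

\begin{proof}
Modulo $W$, each $u\in K[x,y]$ is uniquely a finite sum $\sum_{j\ge1}z^{-j}u^{(j)}$ with $u^{(j)}\in k[x,y]$. We have $u\in W_i$ if and only if $l_i^j$ divides $u^{(j)}$ for all $j$. Thus $W'/W=\bigoplus_{j\ge1}z^{-j}\lambda^jk[x,y]$, which gives the first statement. Also $\sigma(n)=\sum_{j=1}^n\dim_kZ(j)_n=O(n^2)$, where
$$
Z(j)=\{(u_1,u_2)\in k[x,y]^2\mid u_1\in(l_1^j),\ u_2\in(l_2^j),\ u_1+u_2\in(l_3^j)\}.
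$$
This is the syzygy module of $l_1^j,l_2^j,l_3^j$. By the Hilbert-Burch theorem it is free on two generators, of degrees $d_1(j)\le d_2(j)$ with $d_1(j)+d_2(j)=3j$. Hence
$$
\tau(n):=\sigma(n)-\sigma(n-1)=\#\{(i,j)\mid d_i(j)\le n\}
$$
is nondecreasing. Suppose that $\sigma(n)/n^2$ has a limit $a$. Comparing $\tau(n)$ with the averages of $\tau$ on $[(1-\eta)n,n]$ and $[n,(1+\eta)n]$, and letting $\eta\to0$, we get $\tau(n)/n\to2a$. So $\tau(n)-\tau(n-1)=o(n)$.

Now let $q$ be a power of $p$ and let $2q/3<j\le q$. Since $(1-c)l_1+cl_2=l_3$, the element $((1-c)^ql_1^q,\,c^ql_2^q)$ lies in $Z(j)$. As $d_2(j)\ge3j/2>q$, it is a multiple of the first generator. Its entries are coprime, so $d_1(j)=q$. Thus $\tau(q)-\tau(q-1)\ge q/3$, a contradiction.
\end{proof}

\begin{Theorem}\label{NoSecond}
Let $R=k[s,t,z]_{(s,t,z)}$ and
$$
I=\left(zst(s-t)+t^4+(c-1)s^2t^2,\ s^4-s^2t^2+t^4\right)+(s,t)^6.
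$$
Then the bounded sequence
$$
\frac{1}{n^2}\left(\ell_R(H^0_{m_R}(R/I^n))-\frac{\epsilon(I)}{6}\,n^3\right)
$$
does not converge.
\end{Theorem}

\begin{proof}
Let $P=V[s,t]$, graded by the degree in $s$ and $t$, and let $P_K=K[s,t]$. Put
$$
f=st(s-t),\quad g=t^4+(c-1)s^2t^2,\quad X=zf+g,\quad Y=s^4-s^2t^2+t^4,
$$
$\nn=(s,t)P$ and $\fa=(f)+\nn^4$. The zeros of $f$ are represented by $p_1=(1,0)$, $p_2=(0,1)$ and $p_3=(1,1)$, and we have $Y(p_i)=1$ and $g(p_i)=c_i$. We regard $I$ as the ideal $(X,Y)+\nn^6\subset\fa$ of $P$. Then $R/I^nR=P/I^n$ is a finite $V$-module, and the module to be measured is its $V$-torsion $\tilde I_n/I^n$, where $\tilde I_n=I^nP_K\cap P$.

Since $f$ and $Y$ are coprime forms of degrees $3$ and $4$, we have $\nn^6=\nn^3f+\nn^2Y$. In $P_K$ we have $f=(X-g)/z$, so there $\nn^6\subset\nn^2I+\nn^7\subset\nn^2I+\nn^8=\nn^2I$, and then $\nn^2f\subset\nn^2I$. Thus $\nn^2\fa P_K=\nn^2IP_K$, and
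\begin{equation}\label{eqCond}
\nn^2\fa^n\subset\tilde I_n\quad\mbox{for all }n.
\end{equation}
Intersecting $I^n\subset\tilde I_n$ with the chain $\fa^n\supset\nn\fa^n\supset\nn^2\fa^n$, we obtain
$$
\ell(\tilde I_n/I^n)=h_0(n)+h_1(n)+h_2(n).
$$
Here $h_2(n)=\ell(\nn^2\fa^n/(I^n\cap\nn^2\fa^n))$. For $a=0,1$, $h_a(n)$ is the length of the image of $\tilde I_n\cap\nn^a\fa^n$ modulo the image of $I^n\cap\nn^a\fa^n$ in $M^a_n=\nn^a\fa^n/\nn^{a+1}\fa^n$. (We have $\tilde I_n\subset\fa^n$ because $P/\fa^n$ is free over $V$.)

We first show that $h_2(n)$ is eventually a polynomial. Form the same ideals in the standard graded ring $k[s,t,z]$, where they are homogeneous. The modules $\bigoplus_n\nn^2\fa^n$ and $\bigoplus_n(I^n\cap\nn^2\fa^n)$ are finitely generated over the Rees algebras of $\fa$ and $I$ respectively. So if $H_n(\xi)$ is the Hilbert series of the $n$th quotient, then
$$
\sum_nH_n(\xi)\theta^n=\frac{\Psi(\xi,\theta)}{(1-\xi)^3\prod_{i=1}^b(1-\xi^{e_i}\theta)}
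$$
for a polynomial $\Psi$ and positive integers $e_i$. Each $H_n$ is a polynomial, so $(1-\xi)^3$ divides $\Psi$. Setting $\xi=1$, we see that $(1-\theta)^b\sum h_2(n)\theta^n$ is a polynomial, as required.

Now let $a\in\{0,1\}$. For $0\le j\le n$, the part of $\nn^a\fa^n$ of degree $4n+a-j$ is $f^jP_{4(n-j)+a}$. It follows that
$$
M^a_n=\bigoplus_{j=0}^nf^j\,(P/fP)_{4(n-j)+a}.
$$
Define $\rho_a:M^a_n\to(W_1\oplus W_2\oplus W_3)_n$ by
$$
\rho_a(f^jh)=\left(h(p_i)\,(l_i/z)^j\,y^{n-j}\right)_{i=1,2,3}.
$$
In the bases $(l_i/z)^jy^{n-j}$, this is the extension to $V$ of an injective $k$-linear map. So $\rho_a$ is injective with torsion free cokernel. These maps are compatible with multiplication, and
$$
\rho_0(X)=(x,x,x),\quad\rho_0(Y)=(y,y,y),\quad\rho_1(s)=(1,0,1),\quad\rho_1(t)=(0,1,1).
$$
Modulo $\nn^2\fa^n$, the ideal $I^n$ consists of the elements
$$
u_0(X,Y)+s\,u_1(X,Y)+t\,u_2(X,Y)\quad\mbox{with }u_0,u_1,u_2\in W_n.
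$$
The same holds for $I^nP_K$, with $u_i\in K[x,y]_n$. The image of such an element under $\rho_0$ is $(u_0,u_0,u_0)$. If $u_0=0$, its image under $\rho_1$ is $(u_1,u_2,u_1+u_2)$.

By (\ref{eqCond}), the image of $\tilde I_n\cap\nn\fa^n$ consists of all triples $(u_1,u_2,u_1+u_2)$ which lie in $\rho_1(M^1_n)$. Since the cokernel of $\rho_1$ is torsion free, these are the triples with $(u_1,u_2)\in Z_n$. Hence $h_1(n)=\sigma(n)$.

Finally, $\rho_0$ identifies the image of $\bigoplus\tilde I_n$ with a graded ring $U$ such that $W\subset U\subset W'$, and $h_0(n)=\ell(U_n/W_n)$. Write $\lambda(X,Y)=\mu+z\mu'$ with $\mu=\prod_i(g-c_iY)$ and $\mu'\in\fa^3$. The form $\mu$ vanishes at each $p_i$, so $\mu\in f\nn^9\subset\nn\fa^3$. By (\ref{eqCond}), $(\mu')^p=z^{-p}(\lambda(X,Y)^p-\mu^p)$ lies in $\tilde I_{3p}$. So $(\lambda/z)^p\in U$, and $U$ contains $z^{-j}\lambda^{j+p}k[x,y]$ for all $j\ge1$. Therefore $\ell(W'_n/U_n)=O(n)$.

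Altogether, $\ell(\tilde I_n/I^n)=h_2(n)+n^2/6+\sigma(n)+O(n)$, and the theorem follows from Lemma \ref{Osc}.
\end{proof}

Ulrich and Validashti \cite{UV} also define an epsilon multiplicity for an inclusion $A\subset B$ of standard graded $R$-algebras, from the lengths of $H^0_{m_R}(B_n/A_n)$ divided by $n^{\dim B-1}$. Das \cite{Da} proved that it is a limit for reduced algebras over an excellent local ring. In contrast with Theorem \ref{Main}, reducedness cannot be dropped there.

\begin{Theorem}\label{NoFirst}
There is an inclusion $A\subset B$ of three dimensional standard graded algebras over the discrete valuation ring $V$ such that the sequence $\ell_V(H^0_{m_V}(B_n/A_n))/n^2$ is bounded and does not converge.
\end{Theorem}

\begin{proof}
Let $B'=V\oplus\bigoplus_{n\ge1}(W_1\times W_2\times W_3)_n$, which contains $W$ diagonally. Let $M=(W_1\oplus W_2\oplus W_3)(-1)$, and let $L\subset M$ consist of the triples $(u_1,u_2,u_1+u_2)$ with $u_1,u_2\in W$. Take $B=B'\oplus M$ and $A=W\oplus L$, where $M$ is an ideal of square zero. Both algebras are generated in degree one and have dimension three. For $n\ge1$, the torsion of $B_n/A_n$ has length $\ell(W'_n/W_n)+\sigma(n-1)$. Now apply Lemma \ref{Osc}.
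\end{proof}

We do not know whether there are examples like these two in equal characteristic zero.

\section{Proof of Theorem \ref{Div}}\label{SecDiv}

\subsection{Approximate roots in a complete local domain}
An algebra $\BB$ over a local ring $T$ is \emph{big Cohen-Macaulay} if $m_T\BB\ne\BB$ and every system of parameters of $T$ is a regular sequence on $\BB$. We use weak functoriality in the following form.

\begin{Theorem}[Hochster and Huneke, Dietz, Andr\'e]\label{WF}
Suppose that $T_0\to T_1\to\cdots\to T_r$ are local homomorphisms of complete local domains, and that $T_1$ contains a field. Then there are big Cohen-Macaulay $T_i$-algebras $\BB_i$ and homomorphisms $\BB_0\to\BB_1\to\cdots\to\BB_r$ compatible with the given maps.
\end{Theorem}

When $T_0$ contains a field this follows from Theorem 3.9 \cite{HH}; see also \cite{DR} for characteristic zero. When $T_0$ has mixed characteristic, Theorem 1.1.1 \cite{An} provides $\BB_0\to\BB_1$. The chain is then continued by Theorem 8.10 \cite{Di}, which says that in characteristic $p$ the first of the two algebras may be prescribed.

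A big Cohen-Macaulay algebra $\BB$ over a regular local ring $S$ is flat \cite{HH}. If $S$ is complete and $\mathcal E$ is the injective hull of its residue field, then $S=\Hom_S(\mathcal E,\mathcal E)$, so
\begin{equation}\label{eqExt}
{\rm Ext}^1_S(\BB,S)=\Hom_S({\rm Tor}_1^S(\BB,\mathcal E),\mathcal E)=0.
\end{equation}

Let $T$ be a complete normal local domain of dimension $r>0$. A \emph{flag} on $T$ consists of rings $T=T_0,T_1,\ldots,T_r$ and height one primes $Q_i\subset T_i$ for $i<r$, such that $T_{i+1}$ is the normalization of $T_i/Q_i$. Thus $T_i$ is a complete normal local domain of dimension $r-i$. Let $K_i$ be its quotient field, and for $i<r$ fix a uniformizer $\pi_i$ of $(T_i)_{Q_i}$.

Given $0\ne u_0\in K_0$, define successively $\nu_{i+1}=v_{Q_i}(u_i)$, and let $u_{i+1}\in K_{i+1}$ be the residue of $u_i/\pi_i^{\nu_{i+1}}$. Then $\nu(u_0)=(\nu_1,\ldots,\nu_r)$ defines a valuation of $K_0$. Its value group is $\ZZ^r$ with the lexicographic order, and its residue field is $T_r$.

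The next proposition says that $K_0$ contains a substitute for the $q$th root of $f$, at a cost which depends on neither $f$ nor $q$. It is an algebraic counterpart of extending adjoint sections along a flag by means of vanishing theorems. Uniform estimates of this kind were obtained from multiplier ideals in \cite{ELS}, and the idea of using weak functoriality to lift from a divisor appears in \cite{MSTWW}.

\begin{Proposition}\label{Root}
Suppose that $T_1$ contains a field. Then there exists $\gamma\in\ZZ^r$ with the following property. If $0\ne f\in K_0$ and $\nu(f)=q\alpha$ with $q$ a positive integer and $\alpha\in\ZZ^r$, then there exists $0\ne u\in K_0$ such that
$$
\nu(u)=\alpha+\gamma\quad\mbox{and}\quad v_Q(u)\ge\lfloor v_Q(f)/q\rfloor
$$
for every height one prime $Q$ of $T$.
\end{Proposition}

\begin{proof}
We first define $\gamma$. The kernel of $T\to T_i$ is a prime of height $i$. So there is a system of parameters $y_1,\ldots,y_r$ of $T$ such that $y_i$ maps to zero in $T_i$. In mixed characteristic $(0,p)$ we take $y_1=p$. By Cohen's theorem, $T$ is finite over a complete regular local subring $S$ with regular parameters $y_1,\ldots,y_r$. Let $S_i=S/(y_1,\ldots,y_i)$. The map $S_i\to T_i$ is finite, and it is injective because the dimensions agree.

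Let $\omega_i=\Hom_{S_i}(T_i,S_i)$. It spans the dual $H_i$ of $K_i$ over the quotient field of $S_i$, and $H_i$ is a one dimensional $K_i$-vector space. For $i<r$, let
$$
\Omega_i=\{\lambda\in\omega_i\mid\lambda(Q_i)\subset y_{i+1}S_i\}.
$$
This is a nonzero finitely generated $T_i$-submodule of $H_i$, so $(\Omega_i)_{Q_i}$ is free of rank one. Each $\lambda\in\Omega_i$ induces an $S_{i+1}$-linear map $T_i/Q_i\to S_{i+1}$, and hence an element of $H_{i+1}$. This assignment is $T_i$-linear. It therefore extends to a map
$$
\res:(\Omega_i)_{Q_i}\to H_{i+1},
$$
which kills $Q_i(\Omega_i)_{Q_i}$.

Call $\lambda_0\in H_0$ \emph{admissible} if it begins a sequence $\lambda_0,\ldots,\lambda_r$ with $\lambda_i\in(\Omega_i)_{Q_i}$ and $\lambda_{i+1}=\res\lambda_i$ for $i<r$, and with $\lambda_r\ne0$. In such a sequence $\res\lambda_i\ne0$, so $\lambda_i$ generates $(\Omega_i)_{Q_i}$. If $(t_i\lambda_i)$ is a second such sequence, with $t_i\in K_i$, it follows that for $i<r$ the element $t_i$ is a unit at $Q_i$ with residue $t_{i+1}$. Thus $\nu(t_0)=0$. Fix a $K_0$-linear isomorphism $\iota:H_0\to K_0$ with $\iota(\omega_0)\subset T$. We have shown that $\nu(\iota(\lambda_0))$ is the same for all admissible $\lambda_0$. Let $\gamma$ be this value. (The construction below, with $f=1$, shows that admissible elements exist.)

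Now let $f$, $q$ and $\alpha$ be given. Choose $t\in K_0$ with $\nu(t)=\alpha$, and a $q$th root $z_0$ of $w_0=f/t^q$. Since $\nu(w_0)=0$, there are $w_i\in K_i$ such that $w_i$ is a unit at $Q_i$ with residue $w_{i+1}$ for $i<r$. Let $T'_0$ be the integral closure of $T$ in $K_0(z_0)$.

Suppose that we have a normal domain $T'_i$, finite over $T_i$, and an element $z_i$ of its quotient field with $z_i^q=w_i$, where $i<r$. By normality, $z_i\in(T'_i)_{Q_i}$. Choose a prime $Q'_i$ of $T'_i$ over $Q_i$, let $T'_{i+1}$ be the normalization of $T'_i/Q'_i$, and let $z_{i+1}$ be the residue of $z_i$. In this way we obtain local homomorphisms $T'_0\to\cdots\to T'_r$ of complete local domains, and a nonzero element $z_r$ of the field $T'_r$.

Apply Theorem \ref{WF} to this chain to get $\BB_0\to\cdots\to\BB_r$. Choose an $S_r$-linear map $\phi_r:\BB_r\to S_r$ with $\phi_r(z_r)=1$. By (\ref{eqExt}) and descending induction, there are $S_i$-linear maps $\phi_i:\BB_i\to S_i$ which lift the compositions
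$$
\BB_i\longrightarrow\BB_{i+1}\stackrel{\phi_{i+1}}{\longrightarrow}S_{i+1}=S_i/y_{i+1}S_i.
$$
Define $T_i$-linear maps $\Phi_i:T'_i\to\omega_i$ by $\Phi_i(w)(a)=\phi_i(aw)$, and extend them $K_i$-linearly to the quotient field of $T'_i$. For $a\in T_i$ and $w\in T'_i$, with images $\bar a,\bar w$ in $T'_{i+1}$, the class of $\phi_i(aw)$ in $S_{i+1}$ is $\phi_{i+1}(\bar a\bar w)$. Hence $\Phi_i(w)\in\Omega_i$ and $\res\Phi_i(w)=\Phi_{i+1}(\bar w)$. Localizing at $Q_i$, we find that the elements $\lambda_i=\Phi_i(z_i)$ satisfy $\lambda_i\in(\Omega_i)_{Q_i}$ and $\res\lambda_i=\lambda_{i+1}$. Also $\lambda_r(1)=1$. So $\lambda_0$ is admissible.

Let $u=t\,\iota(\lambda_0)=\iota(\Phi_0(tz_0))$. Then $\nu(u)=\alpha+\gamma$. Let $Q$ be a height one prime of $T$ with uniformizer $\pi$, and let $j=\lfloor v_Q(f)/q\rfloor$. Since $(tz_0)^q=f$, the element $\pi^{-j}tz_0$ is integral over $T_Q$, so it lies in $(T'_0)_Q$. As $\iota\Phi_0(T'_0)\subset T$, we get $\pi^{-j}u\in T_Q$.
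\end{proof}

\subsection{The value semigroup of $C(D)$}
We now take up the situation of Theorem \ref{Div}. Since $C_0$ is excellent, the map $C\to C\otimes_{C_0}\hat C_0$ is regular. So the latter ring is normal, and it is a domain because its degree zero part is local. Height one primes of $C$ extend to radical ideals, so the formation of $C(D)_n$ commutes with this base change. We may thus assume that $C_0$ is complete. Let $k$ be its residue field.

Changing one coefficient at a time, we may also assume that $D$ and $D'$ differ at a single prime $Q\supset m_{C_0}$. Let $a'$ be the coefficient of $Q$ in $D'$. The module $C(D)_n/C(D')_n$ is finitely generated and is killed by a power of $m_{C_0}$, so its length $h(n)$ is finite.

Put $C^{(0)}=C$ and $Q^{(0)}=Q$. For $0\le i\le N$, let $C^{(i+1)}$ be the normalization of $C^{(i)}/Q^{(i)}$, where for $i\ge1$ we take for $Q^{(i)}$ any homogeneous height one prime of $C^{(i)}$. For $i\ge1$, $C^{(i)}$ is a finitely generated graded $k$-algebra of dimension $N+1-i$. The last one is a finite field extension $k'$ of $k$, lying in degree zero.

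The completion of $C^{(i)}$ at its homogeneous maximal ideal is $T_i=\prod_nC^{(i)}_n$, and a homogeneous ideal $J$ extends to $JT_i=\prod_nJ_n$. By excellence, the rings $T_i$ and the primes $Q^{(i)}T_i$ form a flag on $T=T_0$, and $T_1$ contains $k$. Let $\nu$ be the valuation of this flag, defined using homogeneous uniformizers $\pi_i\in C^{(i)}$. On the quotient field of $C$, its first coordinate is $v_Q$.

If $P$ is a homogeneous height one prime of $C$, then $PT$ is prime, and by flatness its symbolic powers are the ideals $P^{(j)}T$. So for $w=\sum w_n\in T$ we have
\begin{equation}\label{eqMin}
v_{PT}(w)=\min_nv_P(w_n).
\end{equation}

\begin{Lemma}\label{Comp}
Every nonzero $w=\sum w_n\in T$ has a homogeneous component $w_n$ with $\nu(w_n)=\nu(w)$.
\end{Lemma}

\begin{proof}
We use induction on the length of the flag, the case of a field being trivial. Let $j=v_{QT}(w)$, and choose a homogeneous $s\in C\setminus Q$ which multiplies the $j$th symbolic power of $Q$ into $\pi_0^jC$. Multiplying $w$ and all of its components by $s/\pi_0^j$, we may assume that $w\in T\setminus QT$. The image $\bar w\in T_1$ is then nonzero, and its components are the images $\bar w_n$. By induction some nonzero $\bar w_n$ has the same value as $\bar w$, and then $\nu(w_n)=\nu(w)$.
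\end{proof}

Every nonzero homogeneous fraction of $C^{(i+1)}$ is the residue of a homogeneous fraction of $C^{(i)}$ of the same degree. Hence every element of $\ZZ^{N+1}$ is the value of a homogeneous fraction of $C$, and every nonzero element of $k'$ is the residue of one. A homogeneous fraction of value zero has degree zero, because its residue in $k'$ does. There is therefore a linear form $\deg$ on $\RR^{N+1}$ with $\deg u=\deg\nu(u)$ for all nonzero homogeneous fractions $u$. It maps $\ZZ^{N+1}$ onto $\ZZ$, since $C_1\ne0$.

Let $\Gamma$ be the semigroup of values of nonzero homogeneous elements of $C(D)$. It generates the group $\ZZ^{N+1}$. Let $\Sigma$ be the convex cone of nonnegative real linear combinations of elements of $\Gamma$; we do not take its closure. For $\alpha\in\ZZ^{N+1}$ of degree $n\ge0$, let
$$
G_\alpha=\{u\in C(D)_n\mid\nu(u)\ge\alpha\}\,/\,\{u\in C(D)_n\mid\nu(u)>\alpha\}.
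$$
This is a $k$-vector space of dimension at most $l=[k':k]$, and it is zero unless $\alpha\in\Gamma$. Filtering $C(D)_n/C(D')_n$ by $\nu$, we obtain
\begin{equation}\label{eqCount}
h(n)=\sum_{\deg\alpha=n,\ \alpha_1<-a'n}\dim_kG_\alpha.
\end{equation}

\begin{Lemma}\label{Cond}
There exists $\beta\in\ZZ^{N+1}$ such that $\dim_kG_{\alpha+\beta}=l$ for all $\alpha\in\Sigma\cap\ZZ^{N+1}$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be as in Proposition \ref{Root}. We deal with the residue field as in Lemma 6.2 \cite{C3}. Choose homogeneous fractions of value zero whose residues form a $k$-basis of $k'$. Multiplying them by a suitable common factor, we obtain homogeneous $b_1,\ldots,b_l\in C$ of equal value, which lie in every prime of the support of $D$ and have degree at least $-\deg\gamma$. Let $\beta=\gamma+\nu(b_1)$, so that $\deg\beta\ge0$.

Let $\alpha\in\Sigma\cap\ZZ^{N+1}$ have degree $n$. Then $\alpha$ is a nonnegative rational combination of elements of $\Gamma$, so $q\alpha=\nu(f)$ for some $q\ge1$ and $f\in C(D)_{qn}$. Let $u$ be given by Proposition \ref{Root}. Choose a nonzero homogeneous $g\in C$ with $gf\in C$. At each height one prime of $T$ we have $v(u)\ge\lfloor-v(g)/q\rfloor\ge-v(g)$, so $gu\in T$. By Lemma \ref{Comp} and (\ref{eqMin}), dividing a suitable component of $gu$ by $g$ gives a homogeneous fraction $w$ such that
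$$
\nu(w)=\alpha+\gamma\quad\mbox{and}\quad v_P(w)\ge\lfloor v_P(f)/q\rfloor\ge\lfloor-na_P\rfloor
$$
for all homogeneous height one primes $P$, where $D=\sum a_PP$. Hence
$$
v_P(b_jw)\ge-na_P\ge-(n+\deg\beta)a_P.
$$
So $b_1w,\ldots,b_lw$ lie in $C(D)_{n+\deg\beta}$. They have value $\alpha+\beta$, and their classes in $G_{\alpha+\beta}$ are linearly independent.
\end{proof}

\subsection{Counting lattice points}
For $t\in\RR$, let
$$
\Delta_t=\{\xi\in\Sigma\mid\deg\xi=1,\ \xi_1<t\}.
$$
Since $\Sigma$ spans $\RR^{N+1}$, each nonempty $\Delta_t$ is a convex set with nonempty interior in the hyperplane $\deg=1$. For $n\gg0$, put $n'=n-\deg\beta$ and $t_n=-(a'n+\beta_1)/n'$, so that $t_n=-a'+O(1/n)$. By (\ref{eqCount}) and Lemma \ref{Cond},
\begin{equation}\label{eqSand}
l\cdot\#(n'\Delta_{t_n}\cap\ZZ^{N+1})\ \le\ h(n)\ \le\ l\cdot\#(n\Delta_{-a'}\cap\ZZ^{N+1}).
\end{equation}

If $\Delta_{-a'}$ is empty, then $h(n)=0$ and we are done. Otherwise choose $t<-a'$ with $\Delta_t\ne\emptyset$. If $\Delta_t$ were unbounded, it would contain the sum of a ball and a ray. Then $n'\Delta_t$ would contain infinitely many lattice points for $n\gg0$, contradicting (\ref{eqSand}) and the finiteness of $h(n)$. So $\Delta_t$ is bounded. Every $\Delta_{t'}$ is mapped into $\Delta_t$ by a homothety of small ratio centered at a point of $\Delta_t$, so every $\Delta_{t'}$ is bounded.

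The coordinate $\xi_1$ is not constant on the hyperplane $\deg=1$. Otherwise $v_Q$ would be a multiple of the degree, and $Q=C_+$. Since $Q\supset m_{C_0}$, this would make $Q$ the homogeneous maximal ideal, which has height $N+1\ge2$. It follows that $\Delta_{t_n}$ and $\Delta_{-a'}$ differ within a bounded part of a slab of width $O(1/n)$. Hence
$$
{\rm vol}(\Delta_{t_n})={\rm vol}(\Delta_{-a'})+O(1/n),
$$
where volume is normalized by the lattice $\ZZ^{N+1}\cap\ker(\deg)$.

The lattice points of any given integer degree form a coset of this lattice. For a convex set in $\RR^N$ of diameter $O(n)$, the number of lattice points differs from the volume by $O(n^{N-1})$, since only $O(n^{N-1})$ unit cubes meet its boundary. So both bounds in (\ref{eqSand}) are $l\,{\rm vol}(\Delta_{-a'})n^N+O(n^{N-1})$. This proves Theorem \ref{Div}.

\section{Proof of Theorem \ref{Main}}\label{SecMain}

We use the notation of Section \ref{SecEps}. Thus $A=R[E]$, $B=R[F]$, $N\ge1$ and $\dim A\le N+1$. Write $m=m_R$.

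\subsection{Modules over a complete local domain}
In this subsection, $R$ is a complete local domain of dimension $d>0$, with quotient field $K$. The ring $KA=K\otimes_RA$ is a polynomial ring over $K$, and it contains $A^{\sat}$.

By a \emph{pair} $(L,L^*)$ we mean an inclusion $L\subset L^*$ of graded $A$-modules such that $L$ is finitely generated and each element of $L^*/L$ is killed by a power of $m$. An \emph{embedding} of $(L,L^*)$ in $(M,M^*)$ is an injective $A$-linear map $\psi:L^*\to M^*$, homogeneous of some degree $b$, with $\psi(L)\subset M$. We say that a pair has \emph{growth} $\delta$ if $\ell_R(L^*_n/L_n)=\delta n^N+O(n^{N-1})$.

\begin{Lemma}\label{Pairs}
Suppose that $(L,L^*)$ embeds in a pair $(M,M^*)$ of growth $\delta$. If $\delta=0$, or if $(M,M^*)$ also embeds in $(L,L^*)$, then $(L,L^*)$ has growth $\delta$.
\end{Lemma}

\begin{proof}
For an embedding $\psi$ of degree $b$, the kernel of $L^*/L\to M^*/M$ injects into $H^0_m(M/\psi(L))$. This is a finitely generated graded $A$-module killed by a power of $m$. Its dimension is at most $\dim A/mA\le N$, so its Hilbert function is $O(n^{N-1})$. Thus
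$$
\ell_R(L^*_n/L_n)\le\ell_R(M^*_{n+b}/M_{n+b})+O(n^{N-1}).
$$
An embedding in the other direction gives the lower bound in the same way.
\end{proof}

\begin{Proposition}\label{Domain}
The following statements hold.
\begin{enumerate}
\item[1)] The pair $(A,A^{\sat})$ has growth $\delta$ for some real $\delta\ge0$, and $\delta=0$ if $\dim A\le N$.
\item[2)] Suppose that $(L,L^*)$ is a pair of graded submodules of $B$, and that $a_1,\ldots,a_r$ is a maximal set of homogeneous elements of $L$ which are linearly independent over $A$. Then $(L,L^*)$ embeds in $(\bigoplus Aa_j,\bigoplus A^{\sat}a_j)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $V$ be the normalization of $R$ and let $C\subset KA$ be the normalization of $A$. These are finite over $R$ and $A$ respectively. The polynomial ring $VB$ is normal, so it contains $C$. Choose $0\ne c_0\in R$ with $c_0V\subset R$ and $c_0C\subset A$. Let $C^*=C:_{VB}m^\infty$. Then
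\begin{equation}\label{eqComm}
c_0C^*\subset A^{\sat}\subset C^*,
\end{equation}
so each of the pairs $(A,A^{\sat})$ and $(C,C^*)$ embeds in the other. By Lemma \ref{Pairs}, it suffices to prove 1) for $(C,C^*)$. Lengths over $R$ and over $V$ differ by a constant factor.

For 2), choose a nonzero homogeneous $c_1\in A$ with $c_1L\subset\bigoplus Aa_j$. If $u\in L^*$, then $c_1u=\sum u_ja_j$ for unique $u_j\in KA$, and a power of $m$ multiplies each $u_j$ into $A$. It suffices to find a nonzero homogeneous $c_2\in A$, independent of $u$, such that $c_2u_j\in VB$ for all $j$. For then $c_2u_j\in C^*$, and by (\ref{eqComm}) multiplication by $c_0c_1c_2$ is the required embedding.

First suppose that $d\ge2$. Since $mVB$ has height at least two in the normal ring $VB$, an element of $KA$ which is multiplied into $C$ by a power of $m$ already lies in $VB$. So we may take $c_2=1$. It also follows that $C^*$ consists of all $u\in KA$ with $v_Q(u)\ge0$ for the height one primes $Q$ of $C$ which do not contain $m$.

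We bound the poles at the remaining primes. Let $J=EB$. The $m$-power torsion of the Noetherian ring $\bigoplus_iJ^i/J^{i+1}$ is killed by some $m^b$. Hence $m^{bn}$ kills $H^0_m(B/J^n)$, whose part of degree $n$ is $A^{\sat}_n/A_n$. By (\ref{eqComm}), $c_0m^{bn}C^*_n\subset C$. So if $D=a\sum_{Q\supset m}Q$ with $a$ large, then $C^*_n=C(D)_n$ for all $n\ge1$. If $E=0$, these modules are zero. Otherwise Theorem \ref{Div}, with $D'=0$, gives
$$
\ell_V(C^*_n/C_n)=\delta'n^{\dim A-1}+O(n^{\dim A-2})
$$
for some $\delta'$, which proves 1).

Now suppose that $d=1$, so that $V$ is a discrete valuation ring with a uniformizer $\pi$. There is a basis $y_1,\ldots,y_s$ of $VF$ such that $VE$ has a basis $\pi^{b_1}y_1,\ldots,\pi^{b_e}y_e$. Then $C=V[\pi^{b_1}y_1,\ldots,\pi^{b_e}y_e]$ and $C^*=V[y_1,\ldots,y_e]$. Hence
$$
\ell_V(C^*_n/C_n)=(b_1+\cdots+b_e)\binom{n+e-1}{e},
$$
and 1) follows since $e=\dim A-1$. The ring $VB$ is free over $C^*$ on the monomials in $y_{e+1},\ldots,y_s$. The matrix of coordinates of $a_1,\ldots,a_r$ has a nonzero homogeneous $r\times r$ minor $\mu\in C^*$, and $\mu u_j\in C^*$ by Cramer's rule. We take $c_2=c\mu$, with $0\ne c\in R$ chosen so that $c\mu\in A$.
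\end{proof}

\subsection{Lifting from an irreducible component}
An element of the saturation on a component need not lift to $A^{\sat}$. We show that one fixed multiplier removes the obstruction in all degrees. The two devices used, a generic section in characteristic zero and Frobenius in characteristic $p$, are also used by Li \cite{Li} to study volumes of line bundles on nonreduced schemes.

\begin{Proposition}\label{Lift}
Suppose that $R$ is a complete local ring of positive dimension with perfect residue field, and that $\pp$ is a minimal prime of $R$. Let $\bar R=R/\pp$, $\bar A=A/\pp^*$, $\bar B=B/\pp B$ and $\bar A^{\sat}=\bar A:_{\bar B}m^\infty$. Then there exists $c\in R\setminus\pp$ such that $c\bar A^{\sat}$ is contained in the image of $A^{\sat}$.
\end{Proposition}

\begin{proof}
The kernel $\mathfrak q$ of $R\to R_\pp$ is killed by some $c'\notin\pp$. If $u\in B$ and $m^ju\subset A+\mathfrak qB$, then $c'u\in A^{\sat}$. So we may replace $R$ with $R/\mathfrak q$, and assume that $R\subset R_\pp$. Then $\pp$ is nilpotent.

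Let $K$ be the quotient field of $\bar R$. Choose $y_1,\ldots,y_s\in F$, with $y_1,\ldots,y_e\in E$, whose images are variables for the polynomial rings
$$
K\bar A=K[\bar y_1,\ldots,\bar y_e]\subset K\bar B=K[\bar y_1,\ldots,\bar y_s].
$$

First suppose that $K$ has characteristic zero. By Cohen's theorem there is a finite homomorphism $S\to R$ from a complete regular local ring such that $S\to\bar R$ is injective. The Artin local ring $R_\pp$ is an algebra over the quotient field of $S$, and its residue field $K$ is finite and separable over that field. By Hensel's lemma, $R_\pp\to K$ has an $S$-algebra section $\sigma$. Extend it to a section $\sigma:K\bar B\to B_\pp$ by $\sigma(\bar y_i)=y_i$. Then $\sigma(K\bar A)\subset A_\pp$.

Let $g_1,\ldots,g_t$ generate $A$ as an $S$-algebra. The elements $\sigma(\bar g_i)-g_i$ of $A_\pp$ are nilpotent. So the $A$-algebra they generate is a finite $A$-module, and it contains $\sigma(\bar A)$. The same argument applies to $B$. Hence there exists $c\in R\setminus\pp$ with $c\sigma(\bar A)\subset A$ and $c\sigma(\bar B)\subset B$. If $u\in\bar A^{\sat}$, then $m_S^ju\subset\bar A$ for some $j$, so $c\sigma(u)\in B$ and $m_S^jc\sigma(u)\subset A$. Since $m_SR$ is $m$-primary, $c\sigma(u)$ is an element of $A^{\sat}$ which lifts $cu$.

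Now suppose that $K$ has characteristic $p>0$. (The ring $R$ need not contain a field.) Since $p\in\pp$, a congruence $u\equiv u'$ modulo $\pp^iB$ with $i\ge1$ implies $u^p\equiv(u')^p$ modulo $\pp^{i+1}B$. So there is a power $q$ of $p$ such that for $u\in B$, the element $u^q$ depends only on $\bar u$. Suppose that $\bar u\in\bar A^{\sat}$ and $x\in m$. Then $x^j\bar u=\bar a$ for some $j$ and some $a\in A$, and so $x^{jq}u^q=a^q\in A$. Hence $u^q\in A^{\sat}$. Thus the image of $A^{\sat}$ is a ring which contains $\bar A$ and the $q$th powers of all elements of $\bar A^{\sat}$.

Since $\bar R$ is complete with perfect residue field, each of $\bar R$, $\bar A$ and $\bar B$ is finite over its subring of $q$th powers. Choose $r_j\in\bar R$ which form a basis of $K$ over $K^q$, and let $w_\lambda$ run over the products $r_j\bar y_1^{i_1}\cdots\bar y_s^{i_s}$ with $0\le i_1,\ldots,i_s<q$. Each $u\in K\bar B$ has a unique expression
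$$
u=\sum_\lambda w_\lambda\,\psi_\lambda(u)^q\quad\mbox{with }\psi_\lambda(u)\in K\bar B.
$$
If $u\in K\bar A$, then $\psi_\lambda(u)\in K\bar A$, and only terms with $w_\lambda\in\bar A$ occur. The maps $\psi_\lambda$ are additive and satisfy $\psi_\lambda(b^qu)=b\psi_\lambda(u)$. By finiteness, there exists $0\ne c\in\bar R$ with $c\psi_\lambda(\bar A)\subset\bar A$ and $c\psi_\lambda(\bar B)\subset\bar B$ for all $\lambda$.

If $u\in\bar A^{\sat}$ and $x\in m$, then $x^jc\psi_\lambda(u)=c\psi_\lambda(x^{jq}u)\in\bar A$ for $j\gg0$. So $c\psi_\lambda(u)\in\bar A^{\sat}$, and $c^qu=\sum w_\lambda(c\psi_\lambda(u))^q$ lies in the image of $A^{\sat}$.
\end{proof}

\subsection{The proof of Theorem \ref{Main}}
First suppose that $R$ is complete with perfect residue field. Let $\mathfrak z=H^0_m(R)$. In the exact sequence
$$
0\to H^0_m(F^n)/H^0_m(E^n)\to F^n/E^n\to F^n/(E^n+\mathfrak zF^n)\to0
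$$
the first module has finite length, so the sequence stays exact after applying $H^0_m$. Passing to $R/\mathfrak z$ therefore removes exactly the first term on the right of (\ref{eqMain}). It does not change the right side of (\ref{eqAssoc}). So we may assume that $R$ has positive depth.

There are ideals $R=\fa_0\supset\fa_1\supset\cdots\supset\fa_t=0$ and injections $\fa_i/\fa_{i+1}\to R/\pp_i$, with each $\pp_i$ an associated prime of $R$. Indeed, if $\fa_i\ne0$, choose $\pp_i$ minimal in its support, and let $\fa_{i+1}$ be the kernel of a nonzero map $\fa_i\to R/\pp_i$. The process stops because $\sum_{\pp\in{\rm Ass}(R)}\ell(H^0_\pp((\fa_i)_\pp))$ decreases at each step. Since $R$ has positive depth, $\dim R/\pp_i>0$ for all $i$.

As $B$ is free over $R$, we obtain graded $B$-linear maps $\theta_i:\fa_iB\to B/\pp_iB$ with kernel $\fa_{i+1}B$. Let
$$
L_i=\theta_i(A\cap\fa_iB),\qquad L_i^*=\theta_i(A^{\sat}\cap\fa_iB).
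$$
Then $(L_i,L_i^*)$ is a pair over $A/\pp_i^*$, and
\begin{equation}\label{eqSum}
\ell_R(A^{\sat}_n/A_n)=\sum_{i=0}^{t-1}\ell_R((L_i^*/L_i)_n).
\end{equation}

Fix $i$, and write $\bar A=A/\pp_i^*$. Let $\delta_i$ be the growth of $(\bar A,\bar A^{\sat})$, which exists by 1) of Proposition \ref{Domain}. Let $r_i$ be the rank of $L_i$ over $\bar A$. By 2) of that proposition, $(L_i,L_i^*)$ embeds in a pair
$$
\Pi_i=\left(\bigoplus_{j=1}^{r_i}\bar Aa_j,\ \bigoplus_{j=1}^{r_i}\bar A^{\sat}a_j\right)
$$
with $a_j\in L_i$ homogeneous. The pair $\Pi_i$ has growth $r_i\delta_i$.

If $\pp_i$ is not minimal, then $\pp_i^*$ is not a minimal prime of $A$, so $\dim\bar A\le N$ and $\delta_i=0$. If $\pp_i$ is minimal, let $c$ be as in Proposition \ref{Lift}. Since $L_i^*$ is a module over the image of $A^{\sat}$, multiplication by $c$ embeds $\Pi_i$ in $(L_i,L_i^*)$. In both cases Lemma \ref{Pairs} shows that $(L_i,L_i^*)$ has growth $r_i\delta_i$. By (\ref{eqSum}), formula (\ref{eqMain}) holds with
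$$
\epsilon_N(E,F)=N!\sum_ir_i\delta_i=\sum_ir_i\,\epsilon_N(E(\pp_i),F(\pp_i)).
$$
For a minimal prime $\pp$, localizing the filtration $A\cap\fa_iB$ at $\pp^*$ shows that $\sum_{\pp_i=\pp}r_i=\ell(A_{\pp^*})$. This proves (\ref{eqAssoc}).

Finally, let $R$ be arbitrary. There is a flat local homomorphism $R\to R'$ with $mR'=m_{R'}$ such that $R'$ is complete with perfect residue field ($0_{\rm III}$, 10.3.1 \cite{EGA}, followed by completion). By flatness, $A'=A\otimes_RR'$ is the algebra $R'[E\otimes_RR']$. It has the same dimension as $A$, and the lengths in (\ref{eqMain}) are unchanged. So (\ref{eqMain}) holds for $R$.

To obtain (\ref{eqAssoc}), apply it over $R'$ and over $R'/\pp R'$ for each minimal prime $\pp$ of $R$. Each minimal prime $P'$ of $A'$ lies over one of the primes $\pp^*$, and by flatness
$$
\ell(A'_{P'})=\ell(A_{\pp^*})\,\ell(A'_{P'}/\pp^*A'_{P'}).
$$
Grouping the terms according to $\pp$ gives (\ref{eqAssoc}) for $R$. This completes the proof of Theorem \ref{Main}.

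\end{document}
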